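\documentclass[12pt,titlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Truthful Mechanisms and Unit-Demand Public Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a planner who provides $k$ out of $m$ public resources to agents
who each use only the provided resource they like best. The optimal welfare
can be approximated within $e/(e-1)$ in polynomial time, but not within any
constant by a VCG-based mechanism. Whether some other deterministic truthful
mechanism achieves a constant has been open.

This paper answers the question in the negative. Unless \textsc{Clique} has
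a randomized fixed-parameter algorithm, no deterministic truthful
polynomial-time mechanism has approximation ratio $o(k)$. This is tight,
since VCG on a subset of the alternatives achieves $k/t$ for any fixed $t$.
Under the randomized exponential time hypothesis, the running time of that
mechanism is also optimal, up to a constant in the exponent.

The question goes back to Buchfuhrer, Schapira and Singer \cite{BSS}. The
proof adapts the threshold analysis that Rozen and Smorodinsky \cite{RS}
developed for ex-post equilibria of VCG games.
\end{abstract}

\section{Introduction}

The Vickrey-Clarke-Groves (VCG) mechanism makes truth telling a dominant
strategy, provided that the planner maximizes the reported welfare exactly.
When this is intractable, one remedy is to fix a subset of the alternatives
in advance and to run VCG on it \cite{NR}. Such mechanisms are called
\emph{VCG-based}. They preserve incentives and give up some welfare. A basic
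question is whether the loss is a limitation of VCG or of truthfulness
itself.

A standard test case is the combinatorial public project problem of
Papadimitriou, Schapira and Singer \cite{PSS}, where $k$ out of $m$ resources
are chosen and then shared by everyone. The problem is already NP-hard for
\emph{unit-demand} agents, who care only about the best chosen resource.

\begin{example}
A city opens $k$ clinics at some of $m$ possible sites. Each resident has a
private value for every site, and attends the open clinic she values most.
\end{example}

\begin{example}
A committee of $k$ members is elected from $m$ candidates, and each voter is
represented by her favorite member. With values in $\{0,1\}$ this is the
maximum coverage problem.
\end{example}

If incentives are ignored, the greedy algorithm has ratio $e/(e-1)$
\cite{NWF}, and this is optimal unless P${}={}$NP \cite{Feige}. Dughmi
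\cite{Dughmi} obtains the same ratio with a lottery that is truthful in
expectation. For deterministic mechanisms, Buchfuhrer, Schapira and Singer
\cite{BSS} show that no polynomial-time VCG-based mechanism has ratio
$m^{1/2-\epsilon}$, unless NP${}\subseteq{}$P/poly. Their work leaves general
truthful mechanisms for unit-demand agents open. To our knowledge, no lower
bound beyond $e/(e-1)$ was known for these.

Lower bounds for all truthful mechanisms are known for richer valuations,
and they follow one of two routes. The first shows, in the manner of Roberts
\cite{Roberts}, that the mechanism is an affine maximizer \cite{PSS}. This
is false for unit-demand agents (Example \ref{ex:dict} below). The second
shows that it is hard to optimize over the menu offered to a single agent
\cite{BSS,Dob,DV}. A unit-demand agent only has to compare $m$ prices, so
this route is closed as well.

In this paper we take our main idea from Rozen and Smorodinsky \cite{RS}, who
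study a different problem, the ex-post equilibria of VCG games. They test a
player against an opponent who values a single alternative. The \emph{mean
value exclusion} property of Holzman and Monderer \cite{HM} then determines
the thresholds between two alternatives up to certain step functions, and a
third alternative rules the steps out. They also single out valuations with
a \emph{constant maximum}, that is, with a favorite alternative that does not
depend on the type. We give each agent such a favorite, one that he almost
never receives, and apply the test to an arbitrary truthful mechanism. This
does not characterize the mechanism. It shows that a typical agent who is
already served cannot evict a chosen resource, and that is enough for a
reduction.

We address three questions: whether a constant ratio is possible, what the
best ratio is as a function of $k$, and how much time a given ratio
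requires. Under standard assumptions the answers are that no constant is
possible, that the best ratio is of order $k$, and that the ratio $k/t$
requires time whose exponent is of order $t$.

A related literature studies the strengthenings of monotonicity that force a
mechanism to be an affine maximizer, see Lavi, Mu'alem and Nisan \cite{LMN}.
Our no-eviction property is a probabilistic relative of their strong
monotonicity, and here it is derived from truthfulness. The hard problem we
reduce from is due to Karthik, Laekhanukit and Manurangsi \cite{KLM} and to
Lin \cite{Lin}.

Section 2 sets up the model and Section 3 states the main results. Section 4
treats the tradeoff between efficiency and running time. Section 5 compares
our bounds with those for VCG-based mechanisms. The longer proofs are in the
appendix.

\section{Model}

There are $n$ agents, a set $M$ of $m$ resources, and an integer $k\le m$.
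An \emph{alternative} is a set $S\subseteq M$ with $|S|\le k$. A valuation is
a function $v_i:M\to\mathbb{Q}_{\ge0}$, extended to sets by
$v_i(S)=\max_{a\in S}v_i(a)$ and $v_i(\emptyset)=0$. We write $\val{a:x}$ for
the valuation that equals $x$ at $a$ and zero elsewhere, and similarly
$\val{a:x,\ a':x'}$. The \emph{welfare} of $S$ is $\sum_i v_i(S)$. Valuations
are listed explicitly, and $\lambda$ denotes the length of the input.

A (deterministic) \emph{mechanism} maps each profile of reports to an
alternative, called the \emph{outcome}, and to a payment for each agent. It
is defined for all $n$ and $m$. An agent's utility is his value for the
outcome minus his payment.

\begin{definition}
A mechanism is \emph{truthful} if, whatever the others report, each agent
maximizes his utility by reporting his valuation. It has \emph{ratio} $\rho$
if at every profile the welfare of the outcome is at least $1/\rho$ times the
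maximal welfare.
\end{definition}

We assume neither individual rationality nor any condition on the payments.
Our lower bounds cover, in particular, mechanisms that always choose exactly
$k$ resources.

\subsection{Menus}

Fix a truthful mechanism, an agent, and the reports of the others. A set is
\emph{offered} to the agent if some report of his makes it the outcome. By
truthfulness, all such reports lead to the same payment, the \emph{price} of
the set, and the outcome maximizes value minus price among the offered sets.
We shift prices so that the cheapest offered set costs zero. The \emph{price
of a resource} is the least price of an offered set that contains it, or
$\infty$ if there is none. The agent can always secure utility zero, which
gives the following.

\begin{lemma}\label{menu}
Let $p$ be the agent's price of the resource $a$.
\begin{enumerate}
\item[(a)] If all his reported values are smaller than $p$, then $a$ is not
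chosen. In particular, if he reports zero and $a$ is chosen, then $p=0$.
\item[(b)] If he reports $\val{a:x}$ with $x>p$, then $a$ is chosen.
\end{enumerate}
\end{lemma}

Truthfulness says nothing about how an agent's report selects among the sets
between which he is indifferent.

\begin{example}\label{ex:dict}
Let $k\ge3$. Choose the favorite resource of agent 1, free of charge, and a
second resource that is an arbitrary function of his report. Fill the other
$k-2$ places by running VCG among the remaining agents. This mechanism is
truthful and has ratio $k/(k-2)$. In general it is not an affine maximizer,
and agent 1 can evict a resource without changing his own value.
\end{example}

\section{Results}

We begin with the familiar upper bound.

\begin{prp}\label{upper}
For $1\le t\le k$ there is a VCG-based mechanism with ratio $k/t$ and running
time $m^t\lambda^{O(1)}$.
\end{prp}

\begin{proof}
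Extend each set of $t$ resources in a fixed way to a set of $k$ resources,
and run VCG on these alternatives. Let $S$ be an optimal alternative of size
$k$. A random $t$-subset of $S$ contains a given agent's favorite in $S$ with
probability $t/k$. Hence some $t$-subset has at least $t/k$ of the optimal
welfare.
\end{proof}

So for every $\epsilon>0$ and all large $k$, the ratio $\epsilon k$ is
attainable in polynomial time. Our main result is that nothing of smaller
order is. Its hypothesis is the randomized form of
W[1]${}\ne{}$FPT: no bounded-error algorithm decides whether an $N$-vertex
graph has a $t$-clique in time $g(t)N^{O(1)}$, for any computable $g$.

\begin{thm}\label{main}
Assume that \textsc{Clique} has no randomized fixed-parameter algorithm. Let
$\rho$ and $g$ be computable functions with $\rho(k)/k\to0$. Then no
deterministic truthful mechanism for unit-demand public projects has ratio
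$\rho(k)$ and running time $g(k)\lambda^{O(1)}$. In particular, no
deterministic truthful polynomial-time mechanism has a constant ratio.
\end{thm}

\subsection{Hitting Sets}

A \emph{hitting set instance} consists of a finite set $X$ and subsets
$C_1,\dots,C_\ell$ of $X$, called \emph{clauses}. Its size is $N=|X|+\ell$. A
\emph{hitting set} is a subset of $X$ that meets every clause, and $\opt$ is
the least size of a hitting set. Theorem \ref{main} rests on the following
unconditional statement.

\begin{thm}\label{red}
There are a constant $d$ and a randomized algorithm with the following
properties. The input is a hitting set instance of size $N$ and integers
$1\le t\le k$. Put $\nu=N+k+\binom kt$. The algorithm takes $O(\nu^d)$ steps
and queries the outcome of a mechanism with parameter $k$. All queries have
length $O(\nu^d)$, the same number of agents, and the same number $m\ge\nu$
of resources. If the mechanism is deterministic and truthful, with ratio
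$k/t$ on such inputs, and if $\opt\le t$, then the algorithm finds a hitting
set of size at most $k$ with probability at least $1/2$.
\end{thm}

Here is the plan of the proof. Let $H$ be a hitting set of size $t$. If a
large team of agents asks for $k$ resources that include $H$, it receives at
least $t$ of them, and by symmetry it receives $H$ with noticeable
probability. Now add agents who value the clauses. Each of them is already
served by $H$, so none of them should evict $H$. On the other hand, suppose
that the mechanism misses a clause $C$ when every agent values a clause. Then
the agents who value $C$ can turn into such a team, one at a time, and $C$ is
still missed. The two paths end at the same profile, which is a
contradiction.

The difficulty is the step about eviction, which fails for agent 1 in Example
\ref{ex:dict}. Proposition \ref{noevict} shows that it holds with high
probability in a suitable random market.

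To apply Theorem \ref{red} we use two known results. They are stated in
\cite{KLM,Lin} for set cover, which is the same problem with the two sides of
the incidence graph exchanged. ETH denotes the hypothesis that, for some
$\delta>0$, 3-SAT with $n$ variables cannot be solved in time
$O(2^{\delta n})$.

\begin{fact}[\cite{KLM}; {\cite[Theorem 1.4]{Lin}}]\label{w1}
Let $F$ and $g$ be computable. An algorithm that distinguishes $\opt\le t$
from $\opt>F(t)$ in time $g(t)N^{O(1)}$ yields a fixed-parameter algorithm
for \textsc{Clique}.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2 and its proof]{Lin}}]\label{eth}
Assume ETH. There is $\beta>0$ such that, for every sufficiently large fixed
$t$, no algorithm distinguishes $\opt\le t$ from
$\opt>\frac12(\log N/\log\log N)^{1/t}$ in time $O(N^{\beta t})$.
\end{fact}

Both facts are proved by deterministic reductions. They therefore remain
valid when all algorithms, including those in the hypotheses, may be
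randomized with bounded error.

\section{Efficiency}

Proposition \ref{upper} buys efficiency with running time. The next theorem
shows that no truthful mechanism offers a substantially better exchange. It
also bounds the ratio in terms of $m$.

\begin{thm}\label{trade}
Assume randomized ETH.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, for every sufficiently large $t$ and
every $k\ge t$, no deterministic truthful mechanism with parameter $k$ has
ratio $k/t$ and running time $O(\lambda^{ct})$.
\item[(b)] For every deterministic truthful polynomial-time mechanism there
is $\delta>0$ such that its worst-case ratio on $m$ resources exceeds
$(\log m)^\delta$ for infinitely many $m$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $c=\beta/(2d)$ and let $t\ge 2d/\beta$ be large enough for Fact
\ref{eth}. For fixed $t$ and $k$ we have $\nu=O(N)$. With such a mechanism,
Theorem \ref{red} distinguishes $\opt\le t$ from $\opt>k$ in time
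$O(N^{d+dct})=O(N^{\beta t})$. For large $N$ this contradicts Fact \ref{eth}.

(b) Suppose the mechanism runs in time $O(\lambda^e)$. Fix $t$ large enough
for Fact \ref{eth}, with $d+de\le\beta t$, and put $\delta=1/(3t)$. Assume
that the ratio is at most $(\log m)^\delta$ for all large $m$. Given an
instance of size $N$, let $k=t\lceil(\log N)^{1/(2t)}\rceil$. Then
$\nu=O(N)$ and $N\le m=O(N^d)$. For large $N$ the ratio is thus at most
$k/t$, while $k\le\frac12(\log N/\log\log N)^{1/t}$. Theorem \ref{red} again
contradicts Fact \ref{eth}.
\end{proof}

\section{VCG-Based and Randomized Mechanisms}

Theorem \ref{main} and Proposition \ref{upper} show that, measured in terms
of $k$, leaving the VCG family gains nothing. The lower bound also passes to
every class of valuations in which unit-demand valuations can be written
efficiently, such as multi-unit-demand valuations. Together with the
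mechanism of \cite{Dughmi}, it separates deterministic truthfulness from
truthfulness in expectation in a domain where an agent's menu is just a list
of $m$ prices.

Measured in terms of $m$, our result and that of \cite{BSS} are
incomparable. Theirs is $m^{1/2-\epsilon}$, but it holds only for VCG-based
mechanisms. Ours holds for all deterministic truthful mechanisms, but it is
only a power of $\log m$, and it uses a different hypothesis. We do not know
whether a polynomial bound holds in general. A reduction like ours cannot
give one, since the greedy algorithm approximates hitting set within a
logarithmic factor.

We also do not treat distributions over deterministic truthful mechanisms
whose ratio holds only in expectation. Lemma \ref{bounded} below uses the
ratio at every profile.

\section{Appendix - Proofs}

Fix a hitting set instance with $\ell\ge1$, integers $t\le k$, and a
deterministic truthful mechanism with ratio $k/t$. Pad $X$ with unused
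elements so that $k\le|X|\le\nu$. We may increase $\nu$ so that it exceeds an
absolute constant.

\subsection{Preliminary Observations}

\subsubsection{A random market}

We use the following parameters:
\begin{gather*}
K=4\nu^2,\qquad B=k(6\nu+7),\qquad V=\ell K|X|B,\qquad
\gamma=\frac1{16\nu\ell KVk},\\
L=\frac8\gamma,\qquad \varepsilon=\frac1L,\qquad R=k(5V+6\nu k+k)+1,\\
\sigma=\frac{\varepsilon}{2R},\qquad \eta=\frac{\varepsilon\sigma}{24},\qquad
J=\frac R\eta,\qquad q=\frac{\gamma}{18J}.
\end{gather*}
Each of them is an integer or the reciprocal of one, and that integer is
bounded by a fixed power of $\nu$. As $\nu$ is large, $2^{1-\nu}\le q/2$.

The resources are $M=X\cup Y$, where $Y$ is a set of $144kJ/\gamma+2V^2$ new
resources, called \emph{dummies}. Note that $4k/|Y|\le q/2$. Let $Z$ be a set
of $216J/\gamma$ equally spaced rationals in $[3,5]$. There are four kinds of
agents, and all the random choices below are independent.

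\begin{itemize}
\item Each $w\in Y$ has $\nu$ \emph{owners}. A random number $O_w\le\nu$ of
them report $\val{w:6}$ and the rest report zero, where
$\Pr[O_w\ge j]=2^{-j}$ for $0\le j\le\nu$.
\item Each $a\in X$ has $L-1$ \emph{anchors}. A number $U_a$ of them, uniform
on $\{0,\dots,L-1\}$, report $\val{a:\varepsilon}$ and the rest report zero.
\item There are $V$ \emph{voters}. Each draws a dummy $z$ uniformly from $Y$
and a \emph{height} $\zeta$ uniformly from $Z$. Given a \emph{ballot}
$\varphi:X\to\{0,1,2\}$, he reports $\varphi$ on $X$, the value $\zeta$ at
$z$, and zero elsewhere. Thus $z$ is his constant maximum.
\item There is one \emph{probe}. He reports zero. His other reports occur
only in the analysis.
\end{itemize}

Finally, we draw uniformly random bijections from these agents and resources
to those of the mechanism. We call this the \emph{relabelling}. For each
fixed relabelling the mechanism is truthful and has ratio $k/t$. Averaged
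over the relabelling, the law of the outcome depends only on the multiset of
reports, and it commutes with permutations of the resources.

A \emph{ballot profile} $\Phi$ is a non-random assignment of ballots to the
voters, and $S(\Phi)$ is the resulting outcome. The same random choices are
used for all ballot profiles.

\subsubsection{Prices in the random market}

\begin{lemma}\label{bounded}
If no voter reports a value above $5$, then the probe's price of every
resource is at most $R$.
\end{lemma}

\begin{proof}
At any alternative, the welfare of the agents other than the probe is at most
$5V+6\nu k+k$, which is less than $R/k$. If the probe reports $\val{a:R}$,
the outcome has welfare at least $R/k$, so it contains $a$. Apply Lemma
\ref{menu}(a).
\end{proof}

The \emph{environment} of a voter $i$ consists of the relabelling, the
numbers $O_w$ and $U_a$, and the dummies and heights of the other voters.

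\begin{lemma}\label{expensive}
Fix the ballots of the voters other than $i$. Let $w$ be uniform on $Y$ and
independent of the environment of $i$. Suppose that the probe's report is
either $\val{w:6}$, or is independent of $w$ and the environment jointly.
Then the probability that $i$'s price of $w$ is below $6$ is at most $q$.
\end{lemma}

\begin{proof}
Let $h=2$ in the first case and $h=1$ in the second. Consider the group
formed by the owners of $w$, voter $i$ and, in the first case, the probe.
Condition on everything except $O_w$ and the relabelling. Let $x_j$ be the
probability that $w$ is chosen when $j$ members of the group report
$\val{w:6}$ and the rest report zero. It does not matter which members they
are.

If $i$'s price of $w$ is below $6$, then $w$ is chosen when $i$ reports
$\val{w:6}$. This has probability $\mathbb E\,x_{O_w+h}$. We have
$\Pr[O_w=j]\le4\Pr[O_w=j+h]$ whenever $j+h\le\nu$, and
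$\Pr[O_w+h>\nu]\le2^{1-\nu}$. Hence
\[
\mathbb E\,x_{O_w+h}\le4\,\mathbb E\,x_{O_w}+2^{1-\nu}.
\]
Now remove the conditioning. Then $\mathbb E\,x_{O_w}$ is the probability
that $w$ is chosen when $i$ and, in the first case, the probe report zero.
That outcome is independent of $w$ and has at most $k$ elements, so the
probability is at most $k/|Y|$. Finally, $4k/|Y|+2^{1-\nu}\le q$.
\end{proof}

By Lemma \ref{menu}(a), a chosen resource is free for the probe. The anchors
provide a converse. The argument is the usual one for stability under a
random perturbation, as in \cite{KV}.

\begin{lemma}\label{gap}
Let $c\in X$, and let the voters' reports be independent of the relabelling
and the anchors jointly. Then, with probability at least $1-1/L$, either $c$
is chosen or the probe's price of $c$ is at least $\varepsilon$.
\end{lemma}

\begin{proof}
Let $E_0$ and $E_1$ be the events that $c$ is chosen when the probe reports
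zero and $\val{c:\varepsilon}$, respectively. By Lemma \ref{menu}, $E_0$
implies that the price is below $\varepsilon$, which in turn implies $E_1$.
So the probability of failure is at most $\Pr[E_1]-\Pr[E_0]$. The two
experiments differ only in the number of reports $\val{c:\varepsilon}$ that
take the place of zero reports. It is uniform on $\{0,\dots,L-1\}$ in one and
on $\{1,\dots,L\}$ in the other. These laws are at total variation distance
$1/L$.
\end{proof}

\subsubsection{Mean value exclusion and a third alternative}

\begin{prp}[No eviction]\label{noevict}
Let voter $i$ have the zero ballot in $\Phi$, and let $\Phi'$ be obtained by
giving him the ballot $\varphi$. Let $b,c\in X$, possibly equal, with
$\varphi(b)=2$. Then
\[
\Pr\bigl[\,b,c\in S(\Phi)\ \text{ and }\ c\notin S(\Phi')\,\bigr]\le\gamma .
\]
\end{prp}

\begin{proof}
Let $z$ and $\zeta$ be the dummy and the height of $i$. Draw a second dummy
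$y$, uniformly and independently. For $s\in\{0,\sigma,1\}$ and rational
$\alpha\in[0,5]$, let $u(s,\alpha)$ be the valuation that equals $s\varphi$
on $X$, $\zeta$ at $z$, $\alpha$ at $y$, and zero elsewhere. Voter $i$
reports $u(0,0)$ in $\Phi$ and $u(1,0)$ in $\Phi'$. Only the reports of $i$
and of the probe vary in this proof.

\medskip\noindent\emph{Step 1: tests and a good event.}
A \emph{test} is a triple $(w,a,r)$ with a \emph{pivot} $w\in\{y,z\}$, an
\emph{option} $a\in\{\emptyset,b,c\}$, and $r\in\{\eta,2\eta,\dots,R\}$. In
this test the probe reports $\val{a:2R,\ w:2R+r}$, or $\val{w:r}$ if
$a=\emptyset$. Each pivot has at most $3J$ tests. We write $\bar w$ for the
other one of $y$ and $z$.

Consider the sets offered to $i$ in a given test. Let $Q_w$ be the least
price of a set that contains $w$ but not $\bar w$. A set that contains
neither has \emph{class} $j\in\{0,1,2\}$ if the maximum of $\varphi$ on its
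part in $X$ is $j$, the empty maximum being zero. Let $Q_j$ be the least
price of a set of class $j$. Define the thresholds
\[
\theta_j(w,a,r)=Q_w-Q_j,
\]
with the value $-\infty$ if no set of class $j$ is offered, and otherwise
$+\infty$ if $Q_w=\infty$. They do not depend on $i$'s report.

The \emph{good event} is the conjunction of the following.
\begin{enumerate}
\item[(G1)] $y\ne z$, and in every test $(w,a,r)$ voter $i$'s price of
$\bar w$ is at least $6$.
\item[(G2)] For $w\in\{y,z\}$, when the probe reports $\val{w:6}$, voter
$i$'s price of $w$ is at least $6$.
\item[(G3)] $\zeta-js\ne\theta_j(z,a,r)$ for all $j,s,a,r$.
\item[(G4)] For $s\in\{\sigma,1\}$, when $i$ reports $u(s,0)$ and the probe
reports zero, either $c$ is chosen or the probe's price of $c$ is at least
$\varepsilon$.
\end{enumerate}
By Lemma \ref{expensive}, (G1) or (G2) fails with probability at most
$(6J+3)q\le\gamma/2$. The thresholds are independent of $\zeta$, so (G3)
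fails with probability at most $27J/|Z|=\gamma/8$. By Lemma \ref{gap}, (G4)
fails with probability at most $2/L=\gamma/4$.

Fix all random choices so that the good event holds and $b,c\in S(\Phi)$. It
suffices to show that $c\in S(\Phi')$.

\medskip\noindent\emph{Step 2: a test as the probe sees it.}
Let $p_a(u)$ be the probe's price of $a$ when $i$ reports $u=u(s,\alpha)$,
and put $p_\emptyset=0$. All these prices are at most $R$ by Lemma
\ref{bounded}. By (G2) and Lemma \ref{menu}(a), the pivot $w$ is not chosen
when the probe reports $\val{w:6}$. Hence $p_w(u)\ge6$ by Lemma
\ref{menu}(b).

In the test $(w,a,r)$, the pivot is chosen if $r>p_w-p_a$ and is not chosen
if $r<p_w-p_a$. Moreover, if $a\ne\emptyset$ and the pivot is not chosen,
then $a$ is chosen, since $a$ gives the probe utility at least $R$. Let
$d^w_a(u)$ be the largest $r$ for which the pivot is not chosen in the test
$(w,a,r)$, or zero if there is none. Then
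\[
(p_w-p_a)^+-\eta\le d_a^w\le(p_w-p_a)^+ .
\]
So $d^w_\emptyset-d^w_a$ is within $\eta$ of $\min\{p_a,p_w\}$. As
$p_w\ge1$, we get
\begin{equation}\label{e:measure}
d^w_a\le d^w_\emptyset+\eta,\qquad
\bigl|\min\{d^w_\emptyset-d^w_a,1\}-\min\{p_a,1\}\bigr|\le\eta .
\end{equation}

\medskip\noindent\emph{Step 3: a test as the voter sees it.}
By (G1), $\bar w$ is never chosen in a test with pivot $w$. Let $h\ge2s$ be
the value that $i$ reports for $w$. His best set containing $w$ gives him
$h-Q_w$, and his best set of class $j$ gives him $js-Q_j$. Provided that
$h-js\ne\theta_j$ for all $j$, it follows that
\begin{equation}\label{e:mve}
w\text{ is not chosen}\iff h-js<\theta_j(w,a,r)\text{ for some }j .
\end{equation}
This is the form that mean value exclusion takes here: the result of a test
changes only when one of the voter's three margins crosses a threshold that
he does not control.

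For the pivot $z$, (G3) allows us to use (\ref{e:mve}), whose right side does
not involve $\alpha$. Hence $d^z_a(u(s,\alpha))$ does not depend on $\alpha$.
Put
\[
\pi_a(s)=\min\{p_a(u(s,0)),1\}.
\]
Two applications of (\ref{e:measure}) give
\begin{equation}\label{e:indep}
\bigl|\min\{p_a(u(s,\alpha)),1\}-\pi_a(s)\bigr|\le2\eta
\quad\text{for all }\alpha .
\end{equation}

For the pivot $y$, choose a rational $\mu_0\in(0,1)$ such that
$\mu_0+\sigma\mathbb Z$ contains none of the finitely many thresholds. Let
$I=\{\mu_0,\mu_0+\sigma,\dots,\mu_0+2\}$. For $\mu\in I$ put
\[
D_a(\mu,s)=d^y_a\bigl(u(s,\mu+2s)\bigr),\qquad A(\mu)=D_\emptyset(\mu,0).
\]
Note that $\mu+2s\le5$ and $0\le A(\mu)\le R$. Let $G_{a,j}(x)$ be the
largest $r$ with $x<\theta_j(y,a,r)$, or zero if there is none. Each
$G_{a,j}$ is non-increasing, and (\ref{e:mve}) gives
\begin{equation}\label{e:max}
D_a(\mu,s)=\max\{G_{a,2}(\mu),\ G_{a,1}(\mu+s),\ G_{a,0}(\mu+2s)\}.
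\end{equation}
By (\ref{e:measure}) and (\ref{e:indep}),
\begin{equation}\label{e:link}
\bigl|\min\{D_\emptyset(\mu,s)-D_a(\mu,s),1\}-\pi_a(s)\bigr|\le3\eta .
\end{equation}
The functions $G_{a,j}$ may have steps, like the parallelograms of
\cite{RS}. The second dummy has supplied the restriction (\ref{e:link}), in
which $\pi_a(s)$ does not depend on $\mu$. We now show that this leaves no
room for a step that evicts $c$.

\medskip\noindent\emph{Step 4: the voter is already served.}
Since $b,c\in S(\Phi)$, we have $\pi_b(0)=\pi_c(0)=0$. By (\ref{e:link}),
\begin{equation}\label{e:start}
D_b(\mu,0)\ge A(\mu)-3\eta,\qquad D_c(\mu,0)\ge A(\mu)-3\eta .
\end{equation}
If $y$ is not chosen in a test $(y,b,r)$, then $b$ is chosen. The outcome
then has class $2$, and its optimality for $i$ gives $\mu<\theta_2(y,b,r)$.
Thus $D_b(\mu,s)=G_{b,2}(\mu)$ for every $s$. Using (\ref{e:measure}) and
(\ref{e:start}) on the left, and (\ref{e:max}) on the right,
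\begin{equation}\label{e:flat}
A(\mu)-4\eta\le D_\emptyset(\mu,s)\le A(\mu).
\end{equation}
With (\ref{e:link}) this yields
\begin{equation}\label{e:one}
\pi_c(s)\le A(\mu)-D_c(\mu,s)+3\eta .
\end{equation}
If $\mu+2s\in I$, then $D_c(\mu,s)\ge D_c(\mu+2s,0)$ by (\ref{e:max}). By
(\ref{e:start}) and (\ref{e:one}) we then have
\begin{equation}\label{e:two}
\pi_c(s)\le A(\mu)-A(\mu+2s)+6\eta .
\end{equation}

\medskip\noindent\emph{Step 5: a small increase.}
Split $[\mu_0,\mu_0+2]$ into $1/\sigma$ intervals of length $2\sigma$. On one
of them $A$ drops by at most $R\sigma=\varepsilon/2$. So (\ref{e:two}) gives
$\pi_c(\sigma)\le\varepsilon/2+6\eta<\varepsilon$. By (G4), $c$ is chosen when
$i$ reports $u(\sigma,0)$ and the probe reports zero. Therefore
$\pi_c(\sigma)=0$. By (\ref{e:link}) and (\ref{e:flat}),
\begin{equation}\label{e:three}
D_c(\mu,\sigma)\ge A(\mu)-7\eta\quad\text{for all }\mu\in I .
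\end{equation}

\medskip\noindent\emph{Step 6: the full increase.}

\emph{Case 1}: $D_c(\mu,\sigma)=G_{c,2}(\mu)$ for some $\mu\in I$. By
(\ref{e:max}) and (\ref{e:three}), $D_c(\mu,1)\ge G_{c,2}(\mu)\ge
A(\mu)-7\eta$. So (\ref{e:one}) gives $\pi_c(1)\le10\eta$.

\emph{Case 2}: for every $\mu\in I$, the maximum in (\ref{e:max}) that
defines $D_c(\mu,\sigma)$ is attained by the second or the third term. If
$\mu+\sigma\in I$, then by (\ref{e:max}) and (\ref{e:measure}),
\[
D_c(\mu,\sigma)\le D_c(\mu+\sigma,0)\le A(\mu+\sigma)+\eta .
\]
Together with (\ref{e:three}) this gives $A(\mu)-A(\mu+\sigma)\le8\eta$.
Summing over $2/\sigma$ steps, $A(\mu_0)-A(\mu_0+2)\le16\eta/\sigma$. So
(\ref{e:two}) gives $\pi_c(1)\le22\eta/\sigma$.

In both cases $\pi_c(1)\le22\eta/\sigma<\varepsilon$, and (G4) shows that
$c\in S(\Phi')$.
\end{proof}

\subsection{Proof of Theorem \ref{red}}

For $b\in X$ let $\delta_b$ be the ballot that equals $1$ at $b$ and zero
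elsewhere. For a clause $C$, let $\varphi_{C,b}$ be the ballot that equals
$2$ on $C$ and agrees with $\delta_b$ outside $C$.

Divide the voters into $\ell K$ \emph{teams}, and assign $K$ teams to each
clause. Within a team, give each label $b\in X$ to $B$ voters. Let $\Phi^*$
be the ballot profile in which a voter with label $b$, in a team of the
clause $C$, has the ballot $\varphi_{C,b}$.

The algorithm draws the random market, computes $S(\Phi^*)$ with one query,
and checks whether $S(\Phi^*)\cap X$ is a hitting set. It repeats this
$16\nu$ times independently. The bounds on the running time and on the
queries follow from the choice of the parameters. It remains to show that if
$\opt\le t$, then one round succeeds with probability at least $1/(16\nu)$.

For the analysis, fix a hitting set $H$ with $|H|=t$ and a set $P$ with
$H\subseteq P\subseteq X$ and $|P|=k$. For a team $\tau$, call its voters
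with labels in $P$ its \emph{witnesses}. We define two ballot profiles, in
both of which a witness of $\tau$ with label $b$ has the ballot $\delta_b$.
In $\Phi_\tau$ all other voters have the zero ballot. In $\Phi_\tau^+$ all
other voters have their ballots from $\Phi^*$. The team $\tau$
\emph{succeeds} if $H\subseteq S(\Phi_\tau)$.

\subsubsection{Successful teams}

\begin{lemma}\label{teams}
With probability at least $1/(8\nu)$, every clause has a successful team.
\end{lemma}

\begin{proof}
Fix $\tau$ and let $S=S(\Phi_\tau)$. With probability at least
$1-V^2/|Y|\ge1/2$ the voters have distinct dummies. In that case the welfare
of $S$ is at most
\[
B|S\cap P|+5k+6\nu k+k<B\bigl(|S\cap P|+1\bigr).
\]
The welfare of $P$ is at least $Bk$, so the welfare of $S$ is at least $Bt$.
Hence $|S\cap P|\ge t$. The law of the multiset of reports is invariant under
permutations of $P$. So all $t$-subsets of $P$ are equally likely to be
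contained in $S$, and $\tau$ succeeds with probability at least
$\frac12\binom kt^{-1}\ge1/(2\nu)$.

Let $\Theta$ be the fraction of teams that succeed. Since
$\mathbb E\,\Theta\ge1/(2\nu)$, we have $\Theta\ge1/(4\nu)$ with probability
at least $1/(4\nu)$. The profiles $\Phi_\tau$ do not involve the clauses, the
voters' draws are independent and identically distributed, and the
relabelling is uniform. So the joint law of the successes is invariant under
permutations of the teams. Given $\Theta$, the successful teams therefore
form a uniformly random set of the given size. If $\Theta\ge1/(4\nu)$, the
conditional probability that some clause has no successful team is at most
$\ell(1-1/(4\nu))^K\le\nu e^{-\nu}\le1/2$.
\end{proof}

\subsubsection{The two paths}

\begin{lemma}\label{lower}
Let voter $i$ have the ballot $\varphi_{C,b}$ in $\Phi$, and let $\Phi'$ be
obtained by changing it to $\delta_b$. Then
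\[
\Pr\bigl[\,S(\Phi)\cap C=\emptyset\ \text{ and }\
S(\Phi')\cap C\ne\emptyset\,\bigr]\le\gamma .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{expensive}, with probability at least $1-q\ge1-\gamma$, voter
$i$'s price of his dummy is at least $6$. Then neither $S=S(\Phi)$ nor
$S'=S(\Phi')$ contains it. Let $v$ and $v'$ be his two reports. Adding the
two incentive constraints gives
\[
v(S)-v'(S)\ge v(S')-v'(S').
\]
If $S$ misses $C$, the left side is zero. If $S'$ meets $C$, the right side
is at least $2-1$. So the two cannot happen together.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Let $\tau$ be a team of the clause $C$. We reach $\Phi_\tau^+$ along two
paths, changing one ballot at a time in a fixed order.

The first path starts at $\Phi_\tau$ and gives each voter who is not a
witness of $\tau$ his ballot from $\Phi^*$. That ballot equals $2$ on a
clause, and hence at some element of $H$. We apply Proposition \ref{noevict}
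with this element as $b$, once for every $c\in H$. Unless one of the
exceptional events occurs,
\begin{equation}\label{e:path1}
H\subseteq S(\Phi_\tau)\ \Longrightarrow\ H\subseteq S(\Phi_\tau^+).
\end{equation}
The second path starts at $\Phi^*$ and changes the ballot of each witness of
$\tau$ from $\varphi_{C,b}$ to $\delta_b$. By Lemma \ref{lower}, unless one
of the exceptional events occurs,
\begin{equation}\label{e:path2}
S(\Phi^*)\cap C=\emptyset\ \Longrightarrow\ S(\Phi_\tau^+)\cap C=\emptyset .
\end{equation}

All ballot profiles on these paths are fixed before the market is drawn. For
each team, each voter contributes at most $k$ exceptional events. So the
probability that any exceptional event occurs is at most
$\ell KVk\gamma=1/(16\nu)$. By Lemma \ref{teams}, with probability at least
$1/(16\nu)$ none occurs and every clause has a successful team.

In that case, let $C$ be any clause and let $\tau$ be a successful team of
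$C$. By (\ref{e:path1}), $S(\Phi_\tau^+)$ contains $H$ and therefore meets
$C$. By (\ref{e:path2}), $S(\Phi^*)$ meets $C$ as well. So
$S(\Phi^*)\cap X$ is a hitting set of size at most $k$. The probability that
all $16\nu$ rounds fail is at most $e^{-1}<1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Suppose that such a mechanism exists. For each $t$, search for an integer
$k=F(t)\ge t$ with $\rho(k)\le k/t$. The search ends because
$\rho(k)/k\to0$, so $F$ is computable. Run the algorithm of Theorem \ref{red}
with this $k$, using the mechanism to answer its queries. If $\opt\le t$, it
finds a hitting set of size at most $F(t)$ with probability at least $1/2$.
If $\opt>F(t)$, there is no such set. The total running time is
$g'(t)N^{O(1)}$ for a computable $g'$. By Fact \ref{w1}, \textsc{Clique} has
a randomized fixed-parameter algorithm, contrary to the assumption.
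\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS}
D.~Buchfuhrer, M.~Schapira, and Y.~Singer, \emph{Computation and incentives
in combinatorial public projects}, ACM Conference on Electronic Commerce,
2010, pp.~33--42.

\bibitem{Dob}
S.~Dobzinski, \emph{An impossibility result for truthful combinatorial
auctions with submodular valuations}, STOC, 2011.

\bibitem{DV}
S.~Dobzinski and J.~Vondr\'ak, \emph{The computational complexity of
truthfulness in combinatorial auctions}, ACM Conference on Electronic
Commerce, 2012.

\bibitem{Dughmi}
S.~Dughmi, \emph{A truthful randomized mechanism for combinatorial public
projects via convex optimization}, ACM Conference on Electronic Commerce,
2011.

\bibitem{Feige}
U.~Feige, \emph{A threshold of $\ln n$ for approximating set cover}, Journal
of the ACM \textbf{45} (1998), 634--652.

\bibitem{HM}
R.~Holzman and D.~Monderer, \emph{Characterization of ex post equilibrium in
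the VCG combinatorial auctions}, Games and Economic Behavior \textbf{47}
(2004).

\bibitem{KV}
A.~Kalai and S.~Vempala, \emph{Efficient algorithms for online decision
problems}, Journal of Computer and System Sciences \textbf{71} (2005),
291--307.

\bibitem{KLM}
Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi, \emph{On the parameterized
complexity of approximating dominating set}, Journal of the ACM \textbf{66}
(2019).

\bibitem{LMN}
R.~Lavi, A.~Mu'alem, and N.~Nisan, \emph{Towards a characterization of
truthful combinatorial auctions}, FOCS, 2003.

\bibitem{Lin}
B.~Lin, \emph{A simple gap-producing reduction for the parameterized set
cover problem}, ICALP, 2019. Theorem numbers refer to arXiv:1902.03702.

\bibitem{NWF}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher, \emph{An analysis of
approximations for maximizing submodular set functions I}, Mathematical
Programming \textbf{14} (1978), 265--294.

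\bibitem{NR}
N.~Nisan and A.~Ronen, \emph{Computationally feasible VCG mechanisms},
Journal of Artificial Intelligence Research \textbf{29} (2007), 19--47.

\bibitem{PSS}
C.~Papadimitriou, M.~Schapira, and Y.~Singer, \emph{On the hardness of being
truthful}, FOCS, 2008.

\bibitem{Roberts}
K.~Roberts, \emph{The characterization of implementable choice rules},
Aggregation and Revelation of Preferences (J.-J. Laffont, ed.),
North-Holland, 1979.

\bibitem{RS}
R.~Rozen and R.~Smorodinsky, \emph{Ex-post equilibrium and VCG mechanisms},
arXiv:1211.3293, 2012.

\end{thebibliography}
\end{document}
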